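\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newfont{\cyr}{wncyr10 scaled 1100}
\newcommand{\Sha}{\mbox{\cyr{X}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cores}{\mathrm{cores}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

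\title[Theta elements of Heegner cycles]{Vanishing of theta elements of Heegner cycles\\ from the norm relations alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Longo and Vigni on the order of vanishing and the leading term of the arithmetic $L$-function built from Heegner cycles, with the Abel--Jacobi lattices taken to be saturated. We regard theta elements as cocycles and use only the norm relations between them. The proof needs no derivative operators, no congruence relation and no bound on the rank in terms of $p$. It also shows that the leading term descends to the base field integrally, and not only modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a normalized newform $f=\sum a_nq^n$ on $\Gamma_0(N)$, with $N\geq3$, of even weight $k\geq4$ and with coefficient field $F$. Take a prime $\p$ of $F$ above $p\nmid N$, write $\cO$ for the ring of integers of $F_\p$, and let $A$ be Nekov\'a\v{r}'s lattice (\cite{Nek}) in the self-dual twist $V$ of the $\p$-adic representation of $f$. Over a number field $E$, the $\cO$-linear Abel--Jacobi map sends homologically trivial cycles of codimension $k/2$ on the Kuga--Sato variety to $H^1(E,A)$. According to Beilinson and Bloch, the rank of its image should be the order of vanishing of $L(f\otimes E,s)$ at $s=k/2$.

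Mazur and Tate (\cite{MT}) refined the conjecture of Birch and Swinnerton-Dyer by replacing the $L$-function with an element of a group ring, whose order of vanishing is measured by powers of the augmentation ideal. Darmon (\cite{Dar}) formulated an analogue for Heegner points and proved a substantial part of it. Longo and Vigni (\cite{LV}) carried his results over to Heegner cycles. The purpose of this article is to give a simpler proof of their main theorem.

The statement requires some notation. Let $K$ be an imaginary quadratic field of discriminant $D_K$ prime to $Np$, in which the prime factors of $N$ split; as in \cite{LV}, we take $\cO_K^\times=\{\pm1\}$. Call a positive integer \emph{admissible} if it is square-free, prime to $Np$, and all its prime factors are inert in $K$. For admissible $T$, let $K_T$ be the ring class field of conductor $T$ and put $\Gamma_T:=\Gal(K_T/K)$. For $E=K$ or $K_T$, let $\Lambda(E)$ be the saturation in $H^1(E,A)$ of the Abel--Jacobi image. The Heegner cycles $y_T\in\Lambda(K_T)$ define theta elements
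\[ \zeta_{T,S}:=\sum_{\gamma\in\Gamma_S}\gamma y_T\otimes\gamma\in\Lambda(K_S)\otimes\cO[\Gamma_S]\quad(T\,|\,S),\qquad\zeta_S:=\zeta_{S,S}, \]
and an arithmetic $L$-function
\[ \cL_S:=\bigg(\sum_{T\mid S}\mu(T)\zeta_{T,S}\bigg)\otimes\bigg(\sum_{T\mid S}\zeta_{T,S}^*\bigg)\in\Lambda(K_S)^{\otimes2}\otimes\cO[\Gamma_S]. \]
Here $\mu$ is the M\"obius function and $*$ inverts the group elements in $\cO[\Gamma_S]$. Let $I$ be the augmentation ideal, let $\rho^\pm$ be the ranks of the eigenspaces of complex conjugation on $\Lambda(K)$, and set
\[ \rho:=\begin{cases}\max\{\rho^+,\rho^-\}-1&\text{if $\rho^+\neq\rho^-$},\\ \rho^+&\text{if $\rho^+=\rho^-$}.\end{cases} \]
Finally, define finite groups $\Sha$ and $J(S)$ as the cokernels of
\[ \Lambda(K)/p\longrightarrow H^1_f(K,A/pA)\qquad\text{and}\qquad H^1_f(K,A/pA)\longrightarrow\bigoplus_{v\mid S}H^1_f(K_v,A/pA). \]
The finite set $\Sigma$ of exceptional primes is that of \cite{LV} and is recalled in \S\ref{galois}.

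\begin{theorem}\label{main}
Suppose that $p\notin\Sigma$ and that $S$ is admissible.
\begin{enumerate}
\item $\cL_S\in\Lambda(K_S)^{\otimes2}\otimes I^{2\rho}$.
\item If $\rho^+\neq\rho^-$, the class $\tilde\cL_S$ of $\cL_S$ in $\Lambda(K_S)^{\otimes2}\otimes(I^{2\rho}/I^{2\rho+1})$ comes from $\Lambda(K)^{\otimes2}\otimes(I^{2\rho}/I^{2\rho+1})$.
\item If $|\rho^+-\rho^-|=1$, every prime $\ell\,|\,S$ satisfies $p\,|\,\ell+1$, and $p$ divides $|\Sha|\cdot|J(S)|$, then $\tilde\cL_S\equiv0\pmod p$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{LV} with a stronger part (2), which is stated there only modulo $p$ and under the first two hypotheses of (3). The conditions $\rho<p$ and $p\nmid h_K$ (the class number), which enter the original proof in \cite[\S4.3, \S3.6]{LV}, are not needed. Two of our conventions must be compared with the original ones.

\emph{The lattice.} In \cite{LV}, $\Lambda(E)$ is the Abel--Jacobi image itself, and \cite[Proposition 2.8]{LV} asserts that its quotient by $p^m$ injects into $H^1(E,A/p^mA)$. This says precisely that the image is saturated, in which case the two definitions agree. We could not verify the last step in the proof of that proposition, so we work with the saturation instead of quoting it. Should the image fail to be saturated, neither proof applies to the smaller lattice, and we claim nothing about it.

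\emph{The trace to $K$.} The theta element of \cite{LV} is $\sum_i\sum_\sigma\sigma\gamma_iy_T\otimes\sigma$, where $\sigma$ runs over $\Gal(K_T/K_1)$ and the $\gamma_i$ are unspecified lifts of the elements of $\Gamma_1$. When $p\nmid h_K$, take the lifts of order prime to $p$. Then $\gamma_i-1$ lies in every power of $I$, so the two definitions of $\cL_S$ agree modulo every power of $I$ and Theorem \ref{main} holds for both. Remark \ref{lifts} explains why arbitrary lifts should not be allowed.

The proofs in \cite{Dar} and \cite{LV} expand theta elements in higher Kolyvagin derivatives, attach cohomology classes to these, and study the classes through the Eichler--Shimura congruence and an induction on the weight of a derivative. Ota (\cite{Ota}) adapted this method to Kato's Euler system. More recent work on refined conjectures for elliptic curves goes through Selmer complexes and equivariant main conjectures: see Bullach--Honnor (\cite{BH}) for modular symbols and Castella--Sano (\cite{CS}) for Heegner points. We use none of these results, and have not compared the hypotheses of \cite{CS} with ours.

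Our proof rests on three observations.
\begin{itemize}
\item A theta element is itself a cocycle on $G_K$ with values in $A\otimes\cO[\Gamma_T]$, so there are no derivative classes to construct.
\item If $\ell+1$ is much more divisible by $p$ than $a_\ell$ is, the norm relation alone determines the ramification of this cocycle at $\ell$ (Proposition \ref{ram}).
\item After enlarging the conductor, the decomposition groups at the primes dividing $NpT$ become independent variables (Lemma \ref{aux}). A coefficient of degree $j$ involves at most $j$ of them, and it satisfies the Selmer condition at the others for a formal reason (Lemma \ref{finite}). Tamagawa factors and integral $p$-adic Hodge theory therefore never appear.
\end{itemize}
All three parts of the theorem then follow from one application of the reciprocity law (Proposition \ref{key}).

Several ideas are borrowed. The interplay of reciprocity and \v{C}ebotarev's theorem is Kolyvagin's (\cite{Kol}), and Lemma \ref{cheb} is a variant of \cite[\S3]{McC}. The count in which each prime costs at most one unit of rank is Darmon's, and our maximality argument replaces his induction. Nekov\'a\v{r} already computes with the tame Galois group in \cite[\S9]{Nek}. The projectors of \S\ref{cocycles} are like those of Mazur and Rubin (\cite{MR}), and auxiliary primes with an invertible norm factor are used by Kriz and Nordentoft (\cite{KN}).

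\subsubsection*{Notation and conventions}
Tensor products are over $\cO$, cohomology is continuous and Frobenius elements are arithmetic. We put $A_m:=A/p^mA$ and write $I$ for the augmentation ideal of any group ring over $\cO$. We fix a complex conjugation $c\in G_\Q$; signs and superscripts $\pm$ refer to its action. Numbered references to \cite{LV} are to the arXiv version of March 2013.

\section{Selmer groups of modular forms}

\subsection{Galois representations}\label{galois}

The set $\Sigma$ consists of the primes that divide $6ND_K(k-2)!\phi(N)$, those that ramify in $F$, and those for which the image of Deligne's representation does not contain every $g\in\GL_2(\cO_F\otimes\Z_p)$ with $\det g\in(\Z_p^\times)^{k-1}$. From now on $p\notin\Sigma$. In particular $p\geq5$, $k\leq p+1$, and $p$ is a uniformizer of $\cO$.

The module $A$ is free of rank $2$ and unramified outside $Np$, with $\det A=\cO(1)$. A Frobenius element $\Fr$ at $\ell\nmid Np$ has trace $b_\ell:=a_\ell/\ell^{k/2-1}$ and determinant $\ell$, so that
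\begin{equation}\label{CH}
\Fr^2-1=b_\ell\Fr-(\ell+1)\quad\text{on $A$}.
\end{equation}
Since $\SL_2(\cO)$ is perfect,
\begin{equation}\label{big}
\text{the image of $G_E$ in $\GL(A)$ contains $\SL(A)$ whenever $E/\Q$ is solvable.}
\end{equation}

Fix $z\in G_{K^{\rm ab}}$ acting on $A$ as $-1$. Let $B$ be a finitely generated $\cO$-module with an action of $\Gal(K^{\rm ab}/K)$. The coboundary of $a\in A\otimes B$ takes the value $-2a$ at $z$, so each class in $H^1(K,A\otimes B)$ contains exactly one cocycle vanishing at $z$. \emph{We always identify a class with this cocycle.} The identification is functorial in $B$. Thus, for $B'\subset B$, the group $H^1(K,A\otimes B')$ is the subgroup of $H^1(K,A\otimes B)$ formed by the cocycles with values in $A\otimes B'$. The existence of $z$ also shows that $H^1(E,A)$ is torsion-free for $E=K$ or $K_T$.

\subsection{Local conditions}\label{local}

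For a local field $E$, let $H^1_f(E,A)$ be the preimage of the Bloch--Kato subspace $H^1_f(E,V)$, and let $H^1_f(E,A_m)$ be its image modulo $p^m$. Classes in these groups are called \emph{finite}, and global Selmer groups consist of the classes that are finite everywhere. We use the following standard facts (see \cite[\S3]{BK}).
\begin{itemize}
\item Away from $Np$, finite means unramified.
\item The quotient $H^1(E,A)/H^1_f(E,A)$ is torsion-free, and finiteness of a class in $H^1(E,A)$ can be tested over any finite extension of $E$.
\item The determinant gives pairings $H^1(K_v,A_m)\times H^1(K_v,A_m)\to\cO/p^m$. Two finite classes pair to zero, and the local pairings of two global classes add up to zero.
\end{itemize}
For a prime number $q$ put $H_q(A):=\bigoplus_{v\mid q}H^1_f(K_v,A)$, and define $H_q(A_m)$ likewise. If $q\nmid Np$ is inert then $H_q(A)=A/(\Fr^2-1)A$, and \eqref{CH} gives
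\begin{equation}\label{harmless}
H_q(A)=0\quad\text{if $p\,|\,q+1$ and $p\nmid b_q$.}
\end{equation}

\begin{lemma}\label{cyclic}
If $q\,|\,Np$ or $p\,|\,q+1$ then $H_q(A)^+$ and $H_q(A)^-$ are cyclic $\cO$-modules.
\end{lemma}

\begin{proof}
Each of them is $H^1_f(\Q_q,A')$, where $A'$ is $A$ or its twist by the character of $K$. Write $h^0$ for the dimension of $H^0(\Q_q,\cdot)$ and put $V':=A'[1/p]$. The $p$-torsion of $H^1_f(\Q_q,A')$ has dimension $h^0(A'/p)-h^0(V')$. Its rank is $h^0(V')$ if $q\neq p$ and $h^0(V')+1$ if $q=p$ (\cite[Corollary 3.8.4]{BK}). So we need $h^0(A'/p)\leq1$ if $q\neq p$, and $h^0(A'/p)=0$ if $q=p$.

If $q\neq p$ then $q\not\equiv1\pmod p$, because $p\nmid2\phi(N)$; hence $\det(A'/p)$ is non-trivial. If $q=p$ we use the theorems of Deligne and Fontaine for $k\leq p+1$ (\cite[Theorems 2.5 and 2.6]{Ed}): either $A'/p$ is irreducible under $G_{\Q_p}$, or inertia acts on its composition factors by $\omega^{k/2}$ and $\omega^{1-k/2}$, with $\omega$ the mod $p$ cyclotomic character. These characters are non-trivial because $1<k/2<p-1$.
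\end{proof}

\subsection{Heegner cycles}\label{heegner}

We need two facts about cycles. First, the Abel--Jacobi map commutes with Galois actions, restriction and corestriction, and its image lies in $H^1_f(E,A)$ (\cite[\S4]{Nek}, \cite{Nek3}, \cite{Niz}, \cite{Sai}). Hence $\Lambda(E)\subset H^1_f(E,A)$ is free of finite rank and, being saturated, satisfies
\[ \Lambda(E)/p^m\subset H^1_f(E,A_m). \]
Second, by \cite[Proposition 6.1, (1)]{Nek}, for $T\ell$ admissible and $\ell$ prime we have
\begin{equation}\label{norm}
\cores_{K_{T\ell}/K_T}(y_{T\ell})=b_\ell\,y_T.
\end{equation}
Multiplying each $y_T$ by the unit $T^{k/2-1}$ turns $b_\ell$ into $a_\ell$. Such a change of normalization does not affect Theorem \ref{zeta}, from which Theorem \ref{main} will follow.

\section{Divisibility properties of theta elements}\label{div}

The two families $(y_T\pm cy_T)/2$ also satisfy \eqref{norm}. In this section, therefore, $(y_T)$ denotes any family of classes $y_T\in\Lambda(K_T)$ satisfying \eqref{norm} and $cy_T=\varepsilon y_T$, with $\varepsilon=\pm1$ independent of $T$. We fix an admissible $S$, a power $M$ of $p$, and an integer $m\geq1$ with $p^{2m}\,|\,M$.

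\subsection{Two applications of \v{C}ebotarev's theorem}

An admissible prime $\ell$ will be called a \emph{Kolyvagin prime} if
\[ M\,|\,\ell+1\qquad\text{and}\qquad\ord_p(b_\ell)=m. \]

\begin{lemma}\label{cheb}
Let $H\subset H^1(K,A_m)$ be a finite $c$-stable submodule and let $h:H\to A_m$ be an $\cO$-linear map commuting with $c$. Infinitely many Kolyvagin primes have a Frobenius element $\Fr\in G_\Q$ that acts on $A_m$ as $c$ and satisfies $x(\Fr^2)=h(x)$ for all $x\in H$.
\end{lemma}

\begin{proof}
Put $L:=K(A/MA)$ and $H^\vee:=\Hom_\cO(H,\cO/p^m)$. Evaluation of cocycles gives a $G_\Q$-equivariant homomorphism
\[ \ev:G_{K(A_m)}\longrightarrow\Hom_\cO(H,A_m)=H^\vee\otimes A. \]
The subgroup $\ev(G_L)$ is stable under $\SL(A)$, which spans $\End_\cO(A)$ additively. It therefore equals $Y\otimes A$ for a submodule $Y\subset H^\vee$. Since $z$ is central in $\Gal(L/K)$ and acts as $-1$, we have $H^1(L/K,A_m)=0$. So $Y$ separates the points of $H$, that is, $Y=H^\vee$.

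Choose a basis of $A$ in which $c=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. By \eqref{big}, some $\tau\in cG_K$ acts as $\bigl(\begin{smallmatrix}p^m&1\\1&0\end{smallmatrix}\bigr)$. Both $h$ and $\ev(\tau^2)$ are fixed by $c$. Pick $g\in G_L$ with $2\,\ev(g)=h-\ev(\tau^2)$. Then
\[ \ev\bigl((g\tau)^2\bigr)=(1+c)\,\ev(g)+\ev(\tau^2)=h. \]
On $A/MA$ the element $g\tau$ has trace $p^m$ and determinant $-1$. So it suffices to take primes with Frobenius $g\tau$ in the finite extension of $L$ cut out by $\ev$.
\end{proof}

The second application is a statement of Grunwald--Wang type.

\begin{lemma}\label{aux}
There is an admissible $Q$ prime to $S$, all of whose prime factors $q$ satisfy $p\,|\,q+1$ and $p\nmid b_q$, with the following property. For every admissible $T$ prime to $Q$, the group $\Delta_T:=\Gamma_{QT}/\Gamma_{QT}^M$ splits as
\begin{equation}\label{split}
\Delta_T=\Delta_T'\times\prod_{q\mid NpT}D_q,
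\end{equation}
where $D_q$ is the decomposition group at any prime above $q$. For $\ell\,|\,T$, the group $D_\ell$ is the inertia group, is cyclic of order $\gcd(M,\ell+1)$, and is the kernel of $\Delta_T\to\Delta_{T/\ell}$.
\end{lemma}

\begin{proof}
Let $X\subset K^\times/K^{\times M}=H^1(K,\mu_M)$ be the finite group of classes $x$ with $\bar x=x^{-1}$ whose valuations outside $Np$ are divisible by $M$. Let $1\neq x\in X$. Some element of $\Gal(K(\mu_M)/K)$ inverts $\mu_M$, so $H^1(K(\mu_M)/K,\mu_M)=0$ and $x(g)\neq1$ for some $g\in G_{K(\mu_M)}$. As $c$ inverts both $x$ and $\mu_M$, we get $x((gc)^2)=x(g)^2\neq1$. By \eqref{big} we may alter $g$, without changing it on $K(\mu_M,x^{1/M})$, so that $gc$ has trace $1$ on $A$. \v{C}ebotarev's theorem now gives an inert prime $q\nmid NpS$ such that $M\,|\,q+1$, $p\nmid b_q$, and $x$ is not locally an $M$-th power at $q$. Let $Q$ be a product of distinct such primes, one for each $x$.

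Put $C_\ell:=(\cO_K/\ell)^\times/(\Z/\ell)^\times$. By class field theory, $\Gamma_{QT}$ is the quotient of
\[ \{\text{fractional ideals prime to $QT$}\}\times\prod_{\ell\mid QT}C_\ell \]
by the diagonal image of the elements of $K^\times$ prime to $QT$. At an inert prime the decomposition and inertia groups coincide, and for $\ell\,|\,QT$ they are the image of $C_\ell$. Let $\mathcal P$ consist of one prime of $K$ above each split $q\,|\,Np$, and put $B:=\bigoplus_{v\in\mathcal P}\Z v\oplus\bigoplus_{\ell\mid T}C_\ell$. It is enough to prove that $B/nB\to\Gamma_{QT}/\Gamma_{QT}^n$ is injective for every $n\,|\,M$. Indeed, $B/MB$ is then a pure subgroup of the finite abelian group $\Delta_T$, hence a direct factor.

Let $u\in B$ map to an $n$-th power. Then there is $\alpha\in K^\times$ prime to $QT$ such that, up to $n$-th powers, the ideal $(\alpha)$ is $\prod_{v\in\mathcal P}v^{u_v}$ and the class of $\alpha$ in $C_\ell$ is $u_\ell$ for $\ell\,|\,T$ and trivial for $\ell\,|\,Q$. Thus $\beta:=\alpha/\bar\alpha$ is locally an $n$-th power at each prime dividing $Q$. The class of $\beta^{M/n}$ lies in $X$, so it is trivial by the choice of $Q$. As $\mu_p(K)=1$, it follows that $\beta\in K^{\times n}$. But, modulo $n$, the valuation of $\beta$ at $v\in\mathcal P$ is $u_v$ and its class in $C_\ell$ is $2u_\ell$. Hence $u\in nB$.
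\end{proof}

We fix such a $Q$. For the rest of this section, $T$ is admissible and prime to $Q$.

\subsection{Theta elements as cocycles}\label{cocycles}

Let $G_K$ act on $\cO[\Gamma_T]$ by multiplication and let $c$ act by $*$; this makes $\cO[\Gamma_T]$ a $G_\Q$-module. Since $A$ has no invariants over $K_T$, restriction is an isomorphism
\[ H^1(K,A\otimes\cO[\Gamma_T])\simeq\bigl(H^1(K_T,A)\otimes\cO[\Gamma_T]\bigr)^{\Gamma_T}. \]
The element $\zeta_T$ visibly lies in the right hand side, and it has sign $\varepsilon$ because $c\gamma c=\gamma^{-1}$. We may thus regard it, and likewise $\zeta_{QT}$, as a cocycle on $G_K$. Put $R_T:=\cO[\Delta_T]$ and let
\[ \xi_T:G_K\longrightarrow A\otimes R_T \]
be the image of $\zeta_{QT}$. This cocycle vanishes on the inertia groups outside $NpQT$. By \eqref{norm},
\begin{equation}\label{proj}
\text{the projection $R_{T\ell}\to R_T$ sends $\xi_{T\ell}$ to $b_\ell\,\xi_T$.}
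\end{equation}
For an ideal $\mathfrak a$, we write $\xi_T\in\mathfrak a$ to mean that $\xi_T$ takes values in $A\otimes\mathfrak a$.

For $q\,|\,NpT$, let $\pi_q$ be the $\cO$-algebra endomorphism of $R_T$ that sends $D_q$ to $1$ and fixes the other factors of \eqref{split}. For a set $U$ of such primes define the projector
\[ P_U:=\prod_{q\in U}(1-\pi_q)\prod_{q\notin U}\pi_q. \]
The $P_U$ add up to the identity, commute with $*$ and preserve each $I^j$. Evaluating on group elements gives the first of the following properties, and \eqref{proj} gives the second:
\begin{equation}\label{support}
P_U(R_T)\subset I^{|U|},\qquad P_U\,\xi_T\in p^mR_T\ \text{ if $U$ omits a prime $\ell\,|\,T$ with $p^m\,|\,b_\ell$.}
\end{equation}

Fix $e\in\{1,m\}$ and filter $R_T$ by the ideals
\[ \Fil^0:=R_T,\qquad\Fil^j:=I^j+p^eI^{j-1}+p^mR_T\quad(j\geq1). \]
The main case is $e=m$, where $\Fil^j=I^j+p^mR_T$; the other case serves only for part (3) of the theorem. A \emph{functional of degree $j$} is an $\cO$-linear map $\psi:\Fil^j/\Fil^{j+1}\to\cO/p^m$. The group $G_K$ acts trivially on $\Fil^j/\Fil^{j+1}$, so if $\xi_T\in\Fil^j$ we obtain a class
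\[ \psi(\xi_T)\in H^1(K,A_m). \]
We say that $\psi$ \emph{ignores} a prime $q\,|\,NpT$ if it vanishes on $\Fil^j\cap\ker\pi_q$.

\subsection{Local behaviour of theta elements}

\begin{lemma}\label{finite}
Let $\xi_T\in\Fil^j$ and let $\psi$ be a functional of degree $j$. Then $\psi(\xi_T)$ is finite outside $NpQT$, and also above each prime that $\psi$ ignores.
\end{lemma}

\begin{proof}
Outside $NpQT$ the class is unramified. Suppose that $\psi$ ignores $q$ and let $v\,|\,q$. Then $\psi$ factors through the image $\mathfrak a$ of $\Fil^j$ in $\cO[\Delta_T/D_q]$, which is a free $\cO$-module with trivial action of $G_{K_v}$. In terms of a basis $(r_i)$ of $\mathfrak a$, the image of $\xi_T$ in $H^1(K_v,A\otimes\mathfrak a)$ is $\sum u_i\otimes r_i$ with $u_i\in H^1(K_v,A)$.

Let $E$ be a completion of $K_{QT}$ above $v$. All conjugates of $y_{QT}$ are finite over $E$, so this sum maps into $H^1_f(E,A)\otimes\cO[\Delta_T/D_q]$. The $r_i$ are linearly independent and $H^1/H^1_f$ is torsion-free, so each $u_i$ is finite over $E$, hence over $K_v$. The localization of $\psi(\xi_T)$ is $\sum\psi(r_i)u_i$, which is therefore finite.
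\end{proof}

Now let $\ell\nmid T$ be a Kolyvagin prime; note that $\ell\nmid Q$. In a decomposition group of $G_\Q$ at $\ell$, take a Frobenius element $\Fr$ and a lift $\sigma$ of a generator of tame inertia. Let $\chi:\Delta_{T\ell}\to D_\ell\simeq\Z/M$ be the projection given by \eqref{split}, normalized by $\chi(\sigma)=1$. Writing $r\mapsto\bar r$ for the map $R_{T\ell}\to R_T$, define an $\cO$-linear map
\[ \partial:R_{T\ell}\longrightarrow R_T/M,\qquad g\longmapsto\chi(g)\bar g\quad(g\in\Delta_{T\ell}). \]
It satisfies $\partial(rs)=\bar r\,\partial s+\bar s\,\partial r$. Hence, modulo $M$, it maps $\Fil^{j+1}$ into $\Fil^j$. For $q\,|\,NpT$ it also maps $\ker\pi_q$ into $\ker\pi_q$, because $\chi(D_q)=0$. So if $\psi$ is a functional of degree $j$ on $R_T$, then $\psi\partial$ is a functional of degree $j+1$ on $R_{T\ell}$, and it ignores every prime that $\psi$ ignores.

\begin{proposition}\label{ram}
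With $\Fr$ acting on the factor $A$ only,
\[ \Fr\cdot\partial\,\xi_{T\ell}(\sigma)\equiv\xi_T(\Fr^2)\pmod{p^m}. \]
\end{proposition}

\begin{proof}
Write $\xi:=\xi_{T\ell}$. Wild inertia is a pro-$\ell$ group acting trivially on $A\otimes R_{T\ell}$, so $\xi$ vanishes on it. The element $\sigma$ acts trivially on $A$, and $\sigma^{\ell^2}=\sigma$ in $\Delta_{T\ell}$. The element $\Fr^2$ acts trivially on $R_{T\ell}$, since ring class fields are generalized dihedral over $\Q$. The tame relation $\Fr^2\sigma=\sigma^{\ell^2}\Fr^2$ gives
\[ \xi(\Fr^2)+\Fr^2\,\xi(\sigma)=(1+\sigma+\dots+\sigma^{\ell^2-1})\,\xi(\sigma)+\sigma\,\xi(\Fr^2). \]
By \eqref{proj}, $\xi(\sigma)$ projects to $b_\ell\,\xi_T(\sigma)=0$. It is therefore a multiple of $\sigma-1$, and so is fixed by the sum in parentheses. We are left with
\[ (\Fr^2-1)\,\xi(\sigma)=(\sigma-1)\,\xi(\Fr^2). \]
Apply $\partial$, using \eqref{CH} on the left and $\partial((\sigma-1)r)=\bar r$ together with \eqref{proj} on the right:
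\[ b_\ell\,\Fr\cdot\partial\,\xi(\sigma)\equiv b_\ell\,\xi_T(\Fr^2)\pmod M. \]
Since $\ord_p(b_\ell)=m$ and $p^{2m}\,|\,M$, cancelling $b_\ell$ gives the result.
\end{proof}

\subsection{Bounds on Selmer groups}

We come to the central step.

\begin{proposition}\label{key}
Let $w\geq0$ and suppose that $\xi_{T_0}\notin\Fil^{w+1}$. There are a multiple $T$ of $T_0$, a set $U$ of at most $w$ primes and a sign $\delta$ such that:
\begin{enumerate}
\item $U$ contains every prime $\ell\,|\,T_0$ with $p^m\,|\,b_\ell$, and $H_q(A)^\delta$ is cyclic for all $q\in U$;
\item $p^{m-1}$ kills the kernel of $H^1_f(K,A_m)^\delta\to\bigoplus_{q\in U}H_q(A_m)^\delta$;
\item if $e=m$ then $\delta=(-1)^{w+1}\varepsilon$;
\item if $e=1$ and $|U|=w$ then $\xi_T\notin I^{w+1}+pR_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $T$ is the product of $T_0$ and $r$ further Kolyvagin primes, then $\xi_T\in\Fil^r$ by \eqref{support}. Among such $T$ with $\xi_T\notin\Fil^{w+1}$ we may therefore choose one with $r$ maximal. Then
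\begin{equation}\label{max}
\xi_{T\ell}\in\Fil^{w+1}\quad\text{for every Kolyvagin prime $\ell\nmid T$.}
\end{equation}
Let $j\leq w$ be the largest integer with $\xi_T\in\Fil^j$, and choose a functional $\psi$ of degree $j$ with $x:=\psi(\xi_T)\neq0$. Replacing $\psi$ by one of its components, we may assume that $\psi=\psi\circ P_U$ for some $U$ and that $\psi\circ*=\pm\psi$. Then $x$ is an eigenvector for $c$; call its sign $-\delta$. By \eqref{support}, $U$ has at most $j$ elements and contains the primes listed in (1). If $q\in U$ then $D_q\neq1$, so Lemma \ref{cyclic} applies to $q$. This proves (1).

Let $s$ lie in the kernel in (2). Both $A_m^+$ and $A_m^-$ are free of rank one over $\cO/p^m$, so there is an injection $h:\cO x\oplus\cO s\to A_m$ commuting with $c$. Choose $\ell\nmid T$ for this $h$ by Lemma \ref{cheb}. By \eqref{max}, the class $x':=\psi\partial(\xi_{T\ell})$ is defined, and Proposition \ref{ram} gives
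\[ x'(\sigma)=\pm h(x)\neq0. \]
In particular $\xi_{T\ell}\notin\Fil^{j+2}$, so $j=w$ by \eqref{max}.

Consider the local pairings of $s$ and $x'$. The class $s$ vanishes above $U$ by assumption, and above $Q$ by \eqref{harmless}. The functional $\psi\partial$ ignores every $q\,|\,NpT$ outside $U$, so by Lemma \ref{finite} both classes are finite at all remaining places other than $\ell$. By reciprocity, the pairing at $\ell$ vanishes. There the local Galois group acts trivially on $A_m$ and $s$ is unramified, so up to a unit this pairing is
\[ \det\bigl(s(\Fr^2),x'(\sigma)\bigr)=\pm\det\bigl(h(s),h(x)\bigr). \]
As $h(x)$ is a non-zero element of $A_m^{-\delta}$, the element $h(s)$ cannot generate $A_m^\delta$. Hence $p^{m-1}s=0$, which proves (2).

If $e=m$ then $*$ acts on $\Fil^w/\Fil^{w+1}$ as $(-1)^w$, whence (3). If $e=1$ and $|U|=w$ then $P_U(I^{w+1}+pR_T)\subset I^{w+1}+pI^w\subset\Fil^{w+1}$. Since $\psi(P_U\,\xi_T)\neq0$, this gives (4).
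\end{proof}

\begin{corollary}\label{rank}
In Proposition \ref{key}, $\rho^\delta$ is at most the number of $q\in U$ for which the map $\Lambda(K)\to H_q(A_m)$ is non-zero. In particular, $\rho^\delta\leq|U|\leq w$.
\end{corollary}

\begin{proof}
A map from $\Lambda(K)^\delta$ to a sum of fewer than $\rho^\delta$ cyclic modules lifts to a free module of smaller rank, so it kills a primitive vector. Such a vector has order $p^m$ in $\Lambda(K)/p^m\subset H^1_f(K,A_m)$. Now apply parts (1) and (2) of the proposition.
\end{proof}

\section{Theta elements and arithmetic $L$-functions}

We first prove the counterpart of Theorem \ref{main} for a single theta element.

\begin{theorem}\label{zeta}
Let $S$ be admissible.
\begin{enumerate}
\item $\zeta_S\in\Lambda(K_S)\otimes I^\rho$.
\item If $\rho^+\neq\rho^-$ then $\zeta_S\in\Lambda(K)\otimes I^\rho+\Lambda(K_S)\otimes I^{\rho+1}$.
\item Under the hypotheses of Theorem \ref{main}, (3), $\zeta_S\in\Lambda(K_S)\otimes(pI^\rho+I^{\rho+1})$.
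\end{enumerate}
\end{theorem}

The conclusions are linear in $(y_T)$, so we may assume that $cy_T=\varepsilon y_T$ as in Section \ref{div}. We may also argue with cocycles. Indeed, a cocycle with values in $A\otimes\mathfrak a$ restricts to an element of $H^1(K_S,A)\otimes\mathfrak a$, and by saturation this module meets $\Lambda(K_S)\otimes\cO[\Gamma_S]$ in $\Lambda(K_S)\otimes\mathfrak a$. Finally, let $\Gamma$ be the largest $p$-group quotient of $\Gamma_S$. The kernel of $\cO[\Gamma_S]\to\cO[\Gamma]$ lies in every power of $I$, so it suffices to study the image $\zeta:G_K\to A\otimes\cO[\Gamma]$ of $\zeta_S$.

Let $m\geq1$ be any integer such that $p^m$ kills the finite groups $\Gamma$ and $I/I^{\rho+1}$, and apply Section \ref{div} with $M=p^{2m}$. Then $\Gamma$ is a quotient of $\Delta_S$. Since $b_q$ is a unit for $q\,|\,Q$, the cocycle $\xi_S$ projects to a unit multiple of $\zeta$.

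\subsection{The order of vanishing}

\begin{proof}[Proof of Theorem \ref{zeta}, (1)]
We may assume that $\rho\geq1$. Take $e=m$. If $\xi_S\notin\Fil^\rho$, then Proposition \ref{key} applies with $w=\rho-1$ and with $w=\rho$, and produces opposite signs. Corollary \ref{rank} gives $\min\{\rho^+,\rho^-\}\leq\rho-1$ and $\max\{\rho^+,\rho^-\}\leq\rho$. The first inequality is false if $\rho^+=\rho^-$, and the second is false otherwise. Hence $\xi_S\in\Fil^\rho$. So $\zeta\in I^\rho+p^m\cO[\Gamma]$ for all large $m$, that is, $\zeta\in I^\rho$.
\end{proof}

\subsection{The leading term}

\begin{proof}[Proof of Theorem \ref{zeta}, (2)]
For $\rho=0$ the assertion just says that $\cores_{K_S/K}(y_S)\in\Lambda(K)$. Let $\rho\geq1$ and take $e=m$. We claim that $x:=\psi(\xi_S)$ lies in $\Lambda(K)/p^m$ for every functional $\psi$ of degree $\rho$.

Suppose not. As $x$ is an eigenvector for $c$, there is a $c$-equivariant map $h:\Lambda(K)/p^m+\cO x\to A_m$ that kills $\Lambda(K)/p^m$ but not $x$. Lemma \ref{cheb} gives a Kolyvagin prime $\ell\nmid S$ such that $\Lambda(K)\to H_\ell(A_m)$ is zero and $x(\Fr^2)\neq0$. Then $\xi_S\notin\Fil^{\rho+1}$ and, by Proposition \ref{ram}, $\xi_{S\ell}\notin\Fil^{\rho+2}$. Apply Proposition \ref{key} with $(T_0,w)=(S,\rho)$ and with $(T_0,w)=(S\ell,\rho+1)$. The two signs are opposite, and in the second case $\ell\in U$. Corollary \ref{rank} thus gives $\rho^+\leq\rho$ and $\rho^-\leq\rho$, contrary to the definition of $\rho$. This proves the claim.

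In $\cO[\Gamma]$ write $I^\rho/I^{\rho+1}=\bigoplus_i(\cO/p^{n_i})\,r_i$ with $r_i\in I^\rho$ and $n_i\leq m$, and let $x_i\in H^1(K,A_{n_i})$ be the coordinates of $\zeta$. Since $I\cap p^m\cO[\Gamma]=p^mI\subset I^{\rho+1}$, the $i$-th coordinate multiplied by $p^{m-n_i}$ induces a functional of degree $\rho$ on $R_S$. By the claim, $p^{m-n_i}x_i$ is the reduction modulo $p^m$ of a cocycle in $\Lambda(K)$. That cocycle is divisible by $p^{m-n_i}$; the quotient $\lambda_i$ lies in $\Lambda(K)$ by saturation, and it reduces to $x_i$. Therefore $\zeta-\sum\lambda_i\otimes r_i\in I^{\rho+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}, (3)]
Here $\{\rho^+,\rho^-\}=\{\rho,\rho+1\}$. We suppose that $\zeta\notin pI^\rho+I^{\rho+1}$ and show that $\Sha=J(S)=0$.

First take $e=1$. Since $\zeta\in I^\rho$ and $I^\rho\cap p^m\cO[\Gamma]\subset pI^\rho+I^{\rho+1}$, we have $\xi_S\notin\Fil^{\rho+1}$. Apply Proposition \ref{key} with $w=\rho$. By Corollary \ref{rank}, $\rho\leq\rho^\delta\leq|U|\leq\rho$. Part (4) of the proposition therefore gives a multiple $T$ of $S$ with $\xi_T\notin I^{\rho+1}+pR_T$.

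Now keep $M$ and $Q$, and hence $\xi_T$, but take $m=e=1$. Proposition \ref{key} applies to $T$ with $w=\rho$ and with $w=\rho+1$, and yields injections
\[ H^1_f(K,A_1)^\pm\longrightarrow\bigoplus_{q\in U^\pm}H_q(A_1)^\pm,\qquad|U^+|+|U^-|\leq2\rho+1. \]
The targets have total dimension at most $2\rho+1$, whereas $H^1_f(K,A_1)$ contains $\Lambda(K)/p$, of dimension $2\rho+1$. So $\Sha=0$ and both maps are bijective. A prime $\ell\,|\,S$ lies in $U^+\cap U^-$ if $p\,|\,b_\ell$, and has $H_\ell(A_1)=0$ otherwise, by \eqref{harmless}. Hence $J(S)=0$.
\end{proof}

\subsection{The arithmetic $L$-function}

\begin{proof}[Proof of Theorem \ref{main}]
For $T\,|\,S$, let $\nu_T\in\cO[\Gamma_S]$ be the sum of the elements of $\Gal(K_S/K_T)$. Then $\zeta_{T,S}$ is the product of $\nu_T$ with any lift of $\zeta_T$ to $\Lambda(K_S)\otimes\cO[\Gamma_S]$. So parts (1) and (2) of Theorem \ref{zeta} hold with $\zeta_{T,S}$ in place of $\zeta_S$. Part (3) holds as well, since under its hypotheses $\nu_T\in(p,I)$ for $T\neq S$. The involution $*$ preserves $I$, so the same three statements hold for each of the two factors of $\cL_S$. Multiplying these factors gives the theorem.
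\end{proof}

\begin{remark}\label{lifts}
We return to the lifts $\gamma_i$ of the introduction. Suppose that $p\nmid h_K$, $h_K>1$ and $\rho\geq2$. By \eqref{big} and \v{C}ebotarev's theorem, for every $n$ there is an admissible prime $\ell$ with $p^n\,|\,\ell+1$ and $p\nmid b_\ell$. Start from the lifts of order prime to $p$ and multiply one of them, say $\gamma$, by a generator $\sigma$ of $\Gal(K_\ell/K_1)$. By \eqref{norm} and Theorem \ref{zeta}, each factor of the resulting $\cL_\ell$ is congruent to $\pm b_\ell\,\gamma y_1\otimes(\sigma-1)$ modulo $I^2$. Now $I^2/I^3\simeq\cO/(\ell+1)$ is generated by $(\sigma-1)^2$. If Theorem \ref{main}, (1) held for all lifts, letting $n$ grow would give $y_1=0$ in $H^1(K_1,A)$. That would force every twist of the Heegner cycle by a class group character to vanish, which the rank over $K$ gives no reason to expect.
\end{remark}

\begin{thebibliography}{99}

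\bibitem{BK} S. Bloch, K. Kato, $L$-functions and Tamagawa numbers of motives, in \emph{The Grothendieck Festschrift I}, Progr. Math. {\bf 86}, Birkh\"auser, 1990, 333--400.

\bibitem{BH} D. Bullach, M. H. L. Honnor, On the refined `Birch--Swinnerton-Dyer type' conjectures of Mazur and Tate, arXiv:2511.07203.

\bibitem{CS} F. Castella, T. Sano, On the equivariant Heegner point main conjecture and refined conjectures of Birch--Swinnerton-Dyer type, arXiv:2611.34704.

\bibitem{Dar} H. Darmon, A refined conjecture of Mazur--Tate type for Heegner points, \emph{Invent. Math.} {\bf 110} (1992), 123--146.

\bibitem{Ed} B. Edixhoven, The weight in Serre's conjectures on modular forms, \emph{Invent. Math.} {\bf 109} (1992), 563--594.

\bibitem{Kol} V. A. Kolyvagin, Euler systems, in \emph{The Grothendieck Festschrift II}, Progr. Math. {\bf 87}, Birkh\"auser, 1990, 435--483.

\bibitem{KN} D. Kriz, A. C. Nordentoft, Horizontal $p$-adic $L$-functions, arXiv:2310.20678.

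\bibitem{LV} M. Longo, S. Vigni, A refined Beilinson--Bloch conjecture for motives of modular forms, \emph{Trans. Amer. Math. Soc.} {\bf 369} (2017), 7301--7342; arXiv:1303.4335.

\bibitem{MR} B. Mazur, K. Rubin, Refined class number formulas and Kolyvagin systems, \emph{Compos. Math.} {\bf 147} (2011), 56--74.

\bibitem{MT} B. Mazur, J. Tate, Refined conjectures of the ``Birch and Swinnerton-Dyer type'', \emph{Duke Math. J.} {\bf 54} (1987), 711--750.

\bibitem{McC} W. G. McCallum, Kolyvagin's work on Shafarevich--Tate groups, in \emph{$L$-functions and arithmetic}, London Math. Soc. Lecture Note Ser. {\bf 153}, Cambridge Univ. Press, 1991, 295--316.

\bibitem{Nek} J. Nekov\'a\v{r}, Kolyvagin's method for Chow groups of Kuga--Sato varieties, \emph{Invent. Math.} {\bf 107} (1992), 99--125.

\bibitem{Nek3} J. Nekov\'a\v{r}, $p$-adic Abel--Jacobi maps and $p$-adic heights, in \emph{The arithmetic and geometry of algebraic cycles}, CRM Proc. Lecture Notes {\bf 24}, Amer. Math. Soc., 2000, 367--379.

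\bibitem{Niz} W. Nizio\l, On the image of $p$-adic regulators, \emph{Invent. Math.} {\bf 127} (1997), 375--400.

\bibitem{Ota} K. Ota, Kato's Euler system and the Mazur--Tate refined conjecture of BSD type, \emph{Amer. J. Math.} {\bf 140} (2018), 495--542.

\bibitem{Sai} T. Saito, Weight-monodromy conjecture for $\ell$-adic representations associated to modular forms, in \emph{The arithmetic and geometry of algebraic cycles}, NATO Sci. Ser. C {\bf 548}, Kluwer, 2000, 427--431.

\end{thebibliography}
\end{document}
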